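\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\oF}{\overline{\F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
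\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}

\title[Isogeny spaces of arbitrary Drinfeld modules]{Optimal stabilization of isogeny spaces for arbitrary Drinfeld modules over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi,\psi$ be isogenous Drinfeld $A$-modules of rank $r$ over an algebraic extension of a finite field, and let $\cM_s(\phi,\psi)$ be the space of morphisms $\phi\to\psi$ of $\tau$-degree at most $s$. Micheli and Papikian computed its dimension for large $s$ when $A=\F_q[T]$ and $\phi,\psi$ are supersingular, and conjectured the exact range of validity of their formula. We remove both hypotheses. For every coefficient ring $A$ and every isogeny class we prove a stabilization formula and find its optimal threshold; the conjecture is a special case. We deduce that the morphisms between two Drinfeld $\F_q[T]$-modules defined over $\F_{q^n}$, whether rational or geometric, have a basis of $\tau$-degree at most $(r-1)n$, and that this bound is sharp. For supersingular $\F_q[T]$-modules we also treat the values of $s$ below the threshold. A typical pair stabilizes at about half the threshold, and for $r$ prime to $q$ the successive minima of every pair satisfy a system of majorization inequalities, of which the conjecture is the last.
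\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and main results}
Let $F$ be a function field of genus $g$ and characteristic $p$ with field of constants $\F_q$. Let $\infty$ be a place of degree $\delta$, and let $A\subset F$ be the ring of functions regular away from $\infty$. Fix a prime $\fp\lhd A$ of degree $d$ and an algebraic extension $k$ of $\F_\fp=A/\fp$. For Drinfeld $A$-modules $\phi,\psi$ of rank $r$ over $k$, put
\[
\cM_s(\phi,\psi)=\{u\in\Hom_k(\phi,\psi):\deg_\tau u\le s\},\qquad s\in\Z.
\]
We want to know the dimension of this space. Unless we say otherwise, dimensions and degrees of divisors are taken over $\F_q$.

Suppose that $A=\F_q[T]$, $k=\oF_\fp$, and $\phi,\psi$ are supersingular. Micheli and Papikian \cite[Thm.~1.1]{MP} proved that
\begin{equation}\label{eqMP}
\dim\cM_s(\phi,\psi)=r(s+1)-\frac{r(r-1)(d-1)}{2}
\end{equation}
for $s\ge r^2(r-1)(d-1)/2$. They conjectured that $s\ge (r-1)(d-1)-1$ suffices, and confirmed this for $r=2$ using automorphic forms \cite[Conj.~3.10, Thm.~1.2]{MP}. Giannoni, Micheli and Papikian \cite{GMP} use \eqref{eqMP} to compute the dimensions of certain rank-metric and sum-rank codes. Their construction makes sense for any two Drinfeld modules, but the dimension formula on which it relies was available only in the supersingular case.

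We treat every $A$, every $k$, and every pair $\phi,\psi$ that is isogenous over $k$. Let $K$ be the center of $\End_k(\phi)\otimes_AF$, and put
\[
m=[K:F],\qquad \rho=r/m.
\]
The height and the degree of twisted polynomials single out places $\fP\mid\fp$ and $\infty_K\mid\infty$ of $K$. Let $d_K$ and $\delta_K$ be their degrees, let $\kappa_K$ be the degree of a canonical divisor of $K$, and put
\[
W=\rho\kappa_K+(\rho-1)(d_K+\delta_K).
\]
The degrees of the isogenies $\phi\to\psi$ lie in one class modulo $\delta_K$, and we write $s^\flat$ for the largest integer $\le s$ in that class. Definition~\ref{defInv} attaches to the pair two integers $c,\iota\ge0$. They are local, in that they depend only on the Tate modules and on the height of an isogeny modulo $d_K$, and they vanish when $K=F$. Set
\[
P(s)=\rho\Bigl(s^\flat-c-\frac W2\Bigr)+\iota,\qquad s_0=W+\delta_K+c.
\]

\begin{thm}\label{thmA}
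We have $\dim\cM_s(\phi,\psi)\ge P(s)$ for all $s$, and
\begin{equation}\label{eqStable}
\dim\cM_s(\phi,\psi)=P(s)
\end{equation}
for all $s\ge s_0$. If $q\ge m$, there is a module $\phi'$ isogenous to $\phi$ such that the pair $(\phi',\psi)$ has the same invariants $c,\iota$ and does not satisfy \eqref{eqStable} at $s=s_0-1$.
\end{thm}

With no condition on $q$, Theorem~\ref{thmClass} gives the exact threshold from which \eqref{eqStable} holds for all pairs in a given isogeny class. The supersingular class over $\oF_\fp$ is the case $K=F$, where Theorem~\ref{thmA} reads as follows.

\begin{cor}\label{corSS}
Let $\phi,\psi$ be supersingular over $k=\oF_\fp$. Then
\[
\dim\cM_s(\phi,\psi)=rs^\flat-r^2(g-1)-\frac{r(r-1)(d+\delta)}{2}
\]
for all $s\ge r(2g-2+\delta)+(r-1)d$, and this threshold is optimal. In particular, for $A=\F_q[T]$, formula \eqref{eqMP} holds for all $s\ge(r-1)(d-1)-1$.
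\end{cor}

In general $K$ and $c$ take some work to compute, but the threshold can be bounded without knowing them.

\begin{thm}\label{thmB}\hfill
\begin{enumerate}
\item If $k=\F_{q^n}$, then $\rho d$ divides $n$, and
\[
s_0\le r(2g-2+\delta)+(m-1)n+(\rho-1)d.
\]
\item For any $k$, if $\phi$ and $\psi$ are defined over subfields $\F_{q^n}$ and $\F_{q^{n'}}$ of $k$, respectively, then
\[
s_0\le r(2g-2+\delta)+(r-1)\frac{n+n'}{2}.
\]
\end{enumerate}
\end{thm}

Note that (2) does not involve the field of definition of the morphisms, which can be much larger than those of $\phi$ and $\psi$.

\begin{cor}\label{corBasis}
Let $A=\F_q[T]$, and let $\phi,\psi$ be defined over $\F_{q^n}\subseteq k$. Then $\Hom_k(\phi,\psi)$ has an $A$-basis whose elements have $\tau$-degree at most $(r-1)n$. If $k=\F_{q^n}$, this improves to $(m-1)n+(\rho-1)d$. The first bound is optimal for all $\fp,r,n,k$, and the second for all $\fp,m,\rho,n$ with $\rho d\mid n$.
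\end{cor}

Wesolowski \cite{Wes} computes $\cM_s(\phi,\psi)$ over a finite field, for a given $s$, in polynomial time. Corollary~\ref{corBasis} says which $s$ is enough to obtain generators of all morphisms.

\subsection*{The pre-stable range}
Return to the setting of \eqref{eqMP}, so that $P(s)$ is its right-hand side. Below the threshold the dimension depends on the pair. It is governed by the $\tau$-degrees $e_1\le\dots\le e_{r^2}$ of a successive-minima basis of $\Hom_k(\phi,\psi)$, and \cite[Rem.~3.15]{MP} asks which sequences $(e_j)$ occur. Our last theorem describes the two extremes. Write $x_+=\max(0,x)$.

\begin{thm}\label{thmC}
Let $A=\F_q[T]$, and consider supersingular modules of rank $r\ge2$ over $\oF_\fp$.
\begin{enumerate}
\item Fix $\phi$, and choose the isomorphism class of $\psi$ with probability proportional to $1/\#\Aut(\psi)$. For every $s$,
\[
\Pr\bigl[\dim\cM_s(\phi,\psi)\ne P(s)_+\bigr]<\frac{q^{-|P(s)|}}{q-1}.
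\]
With probability greater than $1-1/(q-1)$, and so for at least one $\psi$, we have $\dim\cM_s(\phi,\psi)=P(s)_+$ for all $s$ simultaneously.
\item Suppose $p\nmid r$. For every pair $\phi,\psi$ and every $1\le J\le r^2$,
\begin{equation}\label{eqMaj}
e_1+\dots+e_J\ \ge\ d\sum_{j=1}^J\Bigl\lfloor\frac{j-1}{r}\Bigr\rfloor .
\end{equation}
Consequently, for every $s$,
\begin{equation}\label{eqUpper}
P(s)_+\le\dim\cM_s(\phi,\psi)\le\sum_{i=0}^{r-1}\bigl(s+r-i(d+1)\bigr)_+ .
\end{equation}
\end{enumerate}
\end{thm}

The zero of $P$ is $(r-1)(d-1)/2-1$, so (1) says that most pairs stabilize within a bounded distance of half the optimal threshold. For $J=r^2$, \eqref{eqMaj} is an equality by \cite[Prop.~3.4]{MP}. The case $J=r^2-1$ is therefore the inequality $e_{r^2}\le(r-1)d$, which is the form in which the conjecture is stated in \cite{MP}. When $\gcd(r,d)=1$, all the inequalities \eqref{eqMaj} are attained by a single module (Example~\ref{exTau}). We do not know whether (2) holds in full when $r>2$ is divisible by $p$. No other result of the paper restricts the characteristic.

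\medskip

The proof of Theorem~\ref{thmA} follows Weil's adelic proof of the Riemann--Roch theorem \cite{Weil}. For maximal orders in division algebras that theorem is due to Witt \cite{Witt}, and the error term in \eqref{eqMP} was already interpreted as an $H^1$ in \cite[\S4]{MP}, following Mornev. Outside the supersingular case the orders that occur need not be maximal, or even Gorenstein. Our task is to measure exactly how far this moves the threshold. For that we use the standard description of an isogeny class by lattices; see \cite[Ch.~2]{Laumon}, \cite{Yu}, \cite{KKP}. Theorem~\ref{thmB} rests on a genus bound of Castelnuovo type. Theorem~\ref{thmC}(1) is a mean value argument in the style of Minkowski--Hlawka. The idea behind (2), that an inequality which survives all Frobenius pullbacks can be amplified, comes from the theory of strongly semistable bundles \cite{RR}, although we use no result of that theory.

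\subsection*{Organization}
Section~\ref{sPrelim} recalls the structure of an isogeny class and defines $c$ and $\iota$. Theorem~\ref{thmA} is proved in Section~\ref{sDuality}. Section~\ref{sUniform} finds the threshold of an isogeny class and derives the bounds in Theorem~\ref{thmB} and Corollary~\ref{corBasis}. Theorem~\ref{thmC} is proved in Section~\ref{sPrestable}. The examples of Section~\ref{sExamples} include those that show Corollary~\ref{corBasis} to be optimal.

\section{Drinfeld modules over finite fields}\label{sPrelim}

In this section we describe $\Hom_k(\phi,\psi)$ by local conditions and introduce the invariants that appear in Theorem~\ref{thmA}.

\subsection{Notation and basic definitions}
Let $\gamma\colon A\to\F_\fp\subseteq k$ be the structure map, and put $\deg a=\dim A/aA$. Let $k\{\tau\}$ be the twisted polynomial ring, in which $\tau x=x^q\tau$, and let $k(\tau)$ be its division ring of fractions. The largest and smallest exponents of $\tau$ in $u\neq0$ are denoted $\deg_\tau u$ and $\Ht u$. Both $-\deg_\tau$ and $\Ht$ extend to valuations of $k(\tau)$.

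A Drinfeld module of rank $r$ is an $\F_q$-algebra homomorphism $\phi\colon A\to k\{\tau\}$ such that $\phi_a$ has constant term $\gamma(a)$ and degree $r\deg a$. A morphism $\phi\to\psi$ is an element $u\in k\{\tau\}$ with $u\phi_a=\psi_au$ for all $a$. Comparing lowest terms shows that $d\mid\Ht u$ when $u\ne0$. We fix isogenous $\phi,\psi$ and put $\La=\Hom_k(\phi,\psi)$ and
\[
H=\La\otimes_AF,\qquad H^*=\Hom_k(\psi,\phi)\otimes_AF,\qquad D=\End_k(\phi)\otimes_AF.
\]
These spaces lie in $k(\tau)$, and their nonzero elements are called \emph{quasi-isogenies}. If $0\ne f\in H$, then $H=fD$ and $H^*=Df^{-1}$.

If $k$ is infinite, choose a finite subfield over which $\phi$, $\psi$, and generators of $\La$ and $\End_k(\phi)$ are defined. The modules isogenous to $\phi$ over this subfield acquire no new morphisms over $k$. Hence, \emph{until the end of Section~\ref{sUniform}, we may and do assume that $k$ is finite.} We write $\pi=\tau^{[k:\F_q]}$ for its Frobenius, a central element of $k(\tau)$.

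\subsection{The endomorphism algebra}
The next theorem is due to Drinfeld; see \cite[\S2]{Gekeler}, \cite[\S2.2]{Laumon}, \cite{Yu}.

\begin{thm}\label{thmDrinfeld}
Let $k=\F_{q^n}$.
\begin{enumerate}
\item The center of $D$ is $K=F(\pi)$, and $m=[K:F]$ divides $r$. The element $\pi$ is integral over $A$ and has a unique zero $\fP$ in $K$, which lies over $\fp$. There is a unique place $\infty_K$ over $\infty$, and $|\pi|=q^{n/r}$ for the extension of $|a|=q^{\deg a}$.
\item $D$ is a division algebra of dimension $\rho^2$ over $K$. Its invariants are $1/\rho$ at $\fP$, $-1/\rho$ at $\infty_K$, and $0$ elsewhere.
\item Every element $\pi$ of $\overline F$ for which $\pi$ and $F(\pi)$ have the properties listed in \textup{(1)} is the Frobenius of a Drinfeld module of rank $r$ over $k$.
\end{enumerate}
\end{thm}

Conjugation by quasi-isogenies identifies the fields $K$ of all members of the isogeny class. Let $B$ be the integral closure of $A$ in $K$, and let $\Nr,\Tr\colon D\to K$ be the reduced norm and trace.

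\begin{lem}\label{lemVal}
For $x\in D^\times$,
\[
\deg_\tau x=-\delta_K\ord_{\infty_K}\Nr(x),\qquad \Ht x=d_K\ord_\fP\Nr(x).
\]
\end{lem}

\begin{proof}
By Wedderburn's factorization theorem, $\Nr(x)$ is a product of $\rho$ conjugates of $x$. So it suffices to treat $x\in K$. The valuations $-\deg_\tau$ and $\Ht$ of $K$ belong to the unique pole and the unique zero of $\pi$, so the formulas hold up to constant factors. The first is correct for $x\in A$, where both sides equal $r\deg x$. The second is then correct for $x=\pi$, because $\Ht\pi=\deg_\tau\pi$ and the divisor of $\pi$ has degree zero.
\end{proof}

In particular $n=\rho d_K\ord_\fP\pi$ is divisible by $\rho d$.

For $v\in\{\fP,\infty_K\}$ the completion $D_v$ is a division algebra. Let $\fM$ be the maximal ideal of its maximal order. By \cite[\S14]{Reiner}, $\fM^i=\{x:\ord_v\Nr(x)\ge i\}$, each quotient $\fM^i/\fM^{i+1}$ has dimension $\rho\deg v$, and the dual of the maximal order under $\Tr$ is $\fM^{1-\rho}$. Using $H=fD$ and $H^*=Df^{-1}$, we extend $\Ht$ to the completions of $H,H^*$ at $\fP$, and $\deg_\tau$ to their completions at $\infty_K$. The heights of the nonzero elements of $H$ form a full class modulo $d_K$, and their degrees form a full class modulo $\delta_K$.

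\subsection{Tate modules}
The letter $\fl$ runs over all primes of $A$, \emph{including} $\fp$. Let $T_\fl(\phi)$ be the $\fl$-adic Tate module of the $A$-module of $\bar k$-points of $\phi$, and let $V_\fl(\phi)=T_\fl(\phi)\otimes_{A_\fl}F_\fl$. The quotient $V_\fl(\phi)/T_\fl(\phi)$ is the module of $\fl$-power torsion points. A \emph{lattice} in an $F_\fl$-vector space is a compact open $A_\fl$-submodule. For commensurable $\F_q$-spaces $X,Y$ we put
\[
[X:Y]=\dim X/(X\cap Y)-\dim Y/(X\cap Y).
\]
We abbreviate $M_\fl=T_\fl(\phi)$ and $N_\fl=T_\fl(\psi)$.

\begin{lem}\label{lemLattices}\hfill
\begin{enumerate}
\item An element $u\in H$ lies in $\La$ if and only if $\Ht u\ge0$ and $uM_\fl\subseteq N_\fl$ for all $\fl$.
\item For $0\ne u\in H$ we have $\deg_\tau u=\Ht u+\sum_\fl[N_\fl:uM_\fl]$.
\item Let $j\in d\Z$, and let $X_\fl\subset V_\fl(\phi)$ be $\pi$-stable lattices, equal to $M_\fl$ for almost all $\fl$. There is a quasi-isogeny $f\colon\phi\to\phi'$ over $k$ with $\Ht f=j$ and $fX_\fl=T_\fl(\phi')$ for all $\fl$. The pair $(\phi',f)$ is unique up to isomorphism.
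\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $u=w\phi_a^{-1}$ with $w\in\La$. By right division, $u\in k\{\tau\}$ if and only if the group scheme $\ker\phi_a$ is contained in $\ker w$. This means that $\Ht w\ge\Ht\phi_a$ and that $w$ kills $\bigoplus_\fl a^{-1}M_\fl/M_\fl$.

(2) For an isogeny $u$, both $\deg_\tau u-\Ht u$ and the sum equal the dimension of the space of roots of $u$. Both are additive under composition.

(3) After scaling by an element of $A$ and changing $j$ accordingly, we may assume $X_\fl\supseteq M_\fl$. Then $\bigoplus X_\fl/M_\fl$ is a finite Galois-stable $A$-submodule of $\bar k$, so it is the kernel of a separable isogeny $f_0\colon\phi\to\phi_0$ over $k$. Take $f=\tau^jf_0$ and $\phi'=\tau^j\phi_0\tau^{-j}$. The structure map of $\phi'$ is $\gamma$ because $d\mid j$. Uniqueness follows from (1).
\end{proof}

We need the part of $B\otimes_AA_\fl$ that lies away from $\fP$. Put
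\[
B_{(\fl)}=\prod_{\fq\mid\fl,\ \fq\ne\fP}B_\fq,\qquad K_{(\fl)}=\prod_{\fq\mid\fl,\ \fq\ne\fP}K_\fq .
\]
For $\fl=\fp$ these rings may be zero.

\begin{lem}\label{lemTate}
The space $V_\fl(\phi)$ is a free $K_{(\fl)}$-module of rank $\rho$, and
\[
H\otimes_KK_{(\fl)}=\Hom_{K_{(\fl)}}(V_\fl(\phi),V_\fl(\psi)).
\]
\end{lem}

\begin{proof}
Since $A[\pi]$ has finite index in $B$, we have $BM_\fl=M_\fl$ for almost all $\fl$. Lemma~\ref{lemLattices}, applied to the lattices $BM_\fl$, gives an isogenous module $\phi'$ with $B\subseteq\End_k(\phi')$. By Lemma~\ref{lemVal}, $\phi'$ is a Drinfeld $B$-module of rank $\rho$ and characteristic $\fP$. Its $\fq$-power torsion is therefore $(K_\fq/B_\fq)^\rho$ for $\fq\ne\fP$. It has no $\fP$-torsion, because $\pi\in\fP$ is injective on $\bar k$. This proves the first claim. For $\fq\ne\fP$, the algebra $D_\fq$ is simple of dimension $\rho^2$ and acts on a $K_\fq$-space of dimension $\rho$, so it is the full endomorphism algebra of that space. The second claim follows since $H=fD$.
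\end{proof}

\subsection{The local invariants of a pair}\label{ssInv}
Let $V$ be a free $K_{(\fl)}$-module of rank $\rho$ and $X\subset V$ a lattice. Write $X^+=BX$ for the smallest $B$-stable lattice containing $X$, and $X^-$ for the largest one contained in $X$. Both are free of rank $\rho$ over $B_{(\fl)}$. Inside $H\otimes_KK_{(\fl)}$ put
\[
U_\fl=\{u:uM_\fl\subseteq N_\fl\},\qquad U_\fl^-=\{u:uM_\fl^+\subseteq N_\fl^-\}\subseteq U_\fl .
\]

\begin{defn}\label{defInv}
Let $\eta$ be the least non-negative residue modulo $d_K$ of the height of an isogeny $\phi\to\psi$. Define
\begin{gather*}
\alpha(\phi)=\sum_\fl[M_\fl^+:M_\fl],\qquad \beta(\psi)=\sum_\fl[N_\fl:N_\fl^-],\\
c=\alpha(\phi)+\beta(\psi)+\eta,\qquad \iota=\sum_\fl[U_\fl:U_\fl^-].
\end{gather*}
\end{defn}

Only the primes in the support of $B/A[\pi]$ contribute to these sums. Since $d$ divides $\eta$ and $d_K$, we have $0\le\eta\le d_K-d$. If $K=F$, all these invariants vanish.

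Fix a nonzero differential $\omega$ of $K$. For a place $v$ of $K$ and $x\in K_v$, let $\Res_v(x)\in\F_q$ be the trace of the residue of $x\omega$. The largest fractional ideal killed by $\Res_v$ has valuation $-\ord_v\omega$. Let $\Res_{(\fl)}\colon K_{(\fl)}\to\F_q$ be the sum of these maps over the factors of $K_{(\fl)}$, and let $\fw_\fl=\prod\fq^{\ord_\fq\omega}$ be the corresponding fractional ideal of $B_{(\fl)}$. For a lattice $X\subset V$ put
\[
X^\vee=\{\la\in\Hom_{K_{(\fl)}}(V,K_{(\fl)}):\Res_{(\fl)}\la(X)=0\}.
\]
By Pontryagin duality, $X\mapsto X^\vee$ is a bijection on lattices that reverses inclusions, satisfies $[X:Y]=[Y^\vee:X^\vee]$, and preserves stability under any subring of $B_{(\fl)}$. Therefore
\begin{equation}\label{eqVee}
(X^\vee)^+=(X^-)^\vee=\Hom_{B_{(\fl)}}(X^-,\fw_\fl^{-1}),
\end{equation}
and $[X:X^-]=[(X^\vee)^+:X^\vee]$.

\begin{lem}\label{lemBases}
Let $X\subset V$ be a lattice.
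\begin{enumerate}
\item If $q\ge m$, then $X$ contains a $B_{(\fl)}$-basis of $X^+$.
\item For any $q$, if $X$ is stable under an $A_\fl$-order $O\subseteq B_{(\fl)}$, then $[X^+:X]$ and $[X:X^-]$ are at most $\rho[B_{(\fl)}:O]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\F$ be a finite extension of $\F_q$ such that $B_{(\fl)}\otimes\F$ has at most $\#\F$ maximal ideals. Any large $\F$ will do, since there are never more than $m\deg\fl$ of them. If $q\ge m$ we can take $\F=\F_q$.

For each maximal ideal $\fn$, the image of $X\otimes\F$ spans the reduction of $X^+\otimes\F$ modulo $\fn$, which has dimension $\rho$ over the residue field. Suppose that $x_1,\dots,x_i\in X\otimes\F$, with $i<\rho$, are linearly independent modulo every $\fn$. The elements that depend on them modulo a given $\fn$ form a proper $\F$-subspace of $X\otimes\F$. A vector space is not a union of $\#\F$ proper subspaces, so the sequence can be extended. By Nakayama's lemma we obtain a basis $x_1,\dots,x_\rho$ of $X^+\otimes\F$ inside $X\otimes\F$. This proves (1).

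In (2), $X\otimes\F$ contains $\bigoplus_i(O\otimes\F)x_i$. Taking dimensions over $\F$ gives the bound on $[X^+:X]$. Applying this bound to $X^\vee$ gives the other one.
\end{proof}

\section{Stabilization via duality}\label{sDuality}

In this section we prove Theorem~\ref{thmA}. We express $\dim\cM_s$ as an Euler characteristic plus the dimension of a space of quasi-isogenies $\psi\to\phi$, and then determine when that space can be nonzero.

\subsection{The adelic description}
Let $H_\A$ and $H^*_\A$ be the tensor products of $H$ and $H^*$ over $K$ with the adele ring of $K$. Consider the pairing
\[
H_\A\times H_\A^*\to\F_q,\qquad (u,w)\mapsto\sum_v\Res_v\Tr(w_vu_v).
\]
By \cite[Ch.~IV, \S2, Thms.~2 and 3]{Weil}, $H$ is discrete and cocompact in $H_\A$, the pairing identifies $H_\A^*$ with the Pontryagin dual of $H_\A$, and the annihilator of $H$ is $H^*$.

For a compact open $\F_q$-subspace $U\subset H_\A$, put
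\[
h^0(U)=\dim(H\cap U),\qquad h^1(U)=\dim H_\A/(H+U),
\]
and $\chi(U)=h^0(U)-h^1(U)$. These numbers are finite. We use the same notation in $H_\A^*$. Duality and the snake lemma give
\begin{equation}\label{eqFormal}
\begin{gathered}
h^1(U)=h^0(U^\perp),\qquad \chi(U^\perp)=-\chi(U),\\
\chi(U)-\chi(U')=[U:U'].
\end{gathered}
\end{equation}

Neither $\cM_s$ nor $P(s)$ changes when $s$ is replaced by $s^\flat$. For $s=s^\flat$, put
\begin{gather*}
U_0=\{u\in H_\fP:\Ht u\ge\eta\},\qquad U_\infty=\{u\in H_{\infty_K}:\deg_\tau u\le s\},\\
U(s)=U_0\times U_\infty\times\prod_\fl U_\fl,\qquad U^-(s)=U_0\times U_\infty\times\prod_\fl U_\fl^-.
\end{gather*}
The conditions $\Ht u\ge\eta$ and $\Ht u\ge0$ are equivalent. So Lemma~\ref{lemLattices}(1) gives
\[
\cM_s(\phi,\psi)=H\cap U(s).
\]

We split $W$ into local terms, $W=W_0+W_\infty+\sum_\fl W_\fl$, where
\begin{gather*}
W_0=(\rho-1+\rho\ord_\fP\omega)\,d_K,\qquad W_\infty=(\rho-1+\rho\ord_{\infty_K}\omega)\,\delta_K,\\
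W_\fl=\rho\,[B_{(\fl)}:\fw_\fl].
\end{gather*}

\begin{lem}\label{lemPerp}
The annihilators of the factors of $U^-(s)$ are
\begin{gather*}
U_0^\perp=\{w:\Ht w\ge-\eta-W_0\},\qquad U_\infty^\perp=\{w:\deg_\tau w\le W_\infty-s\},\\
(U_\fl^-)^\perp=\{w:wN_\fl^-\subseteq\fw_\fl^{-1}M_\fl^+\}.
\end{gather*}
\end{lem}

\begin{proof}
At $v=\fP$ or $\infty_K$ the factor is $f\fM^0$, where $f$ has height $\eta$ or degree $s$, respectively. Its annihilator is $\fM^{1-\rho-\rho\ord_v\omega}f^{-1}$, and Lemma~\ref{lemVal} gives the first two formulas. At $\fl$, choose bases of $M_\fl^+$ and $N_\fl^-$. By Lemma~\ref{lemTate}, $U_\fl^-$ becomes the set of all $\rho\times\rho$ matrices over $B_{(\fl)}$, and $\Tr$ becomes the matrix trace. The annihilator consists of the matrices with entries in $\fw_\fl^{-1}$.
\end{proof}

\subsection{The dimension formula}

\begin{prop}\label{propRR}
For $s=s^\flat$ we have $\chi(U(s))=P(s)$. Hence
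\begin{equation}\label{eqRR}
\dim\cM_s(\phi,\psi)=P(s)+\dim\bigl(H^*\cap U(s)^\perp\bigr).
\end{equation}
\end{prop}

\begin{proof}
Fix $0\ne f\in H$. The map $w\mapsto fwf$ is a $K$-linear isomorphism $H^*\to H$, so it preserves $\chi$. By \eqref{eqFormal},
\[
2\chi(U^-(s))=[U^-(s):fU^-(s)^\perp f].
\]
We compute this index place by place from Lemma~\ref{lemPerp}. A step of $d_K$ in the height has dimension $\rho d_K$, and a step of $\delta_K$ in the degree has dimension $\rho\delta_K$. Thus
\begin{align*}
[U_0:fU_0^\perp f]&=\rho\,(2\Ht f-2\eta-W_0),\\
[U_\infty:fU_\infty^\perp f]&=\rho\,(2s-2\deg_\tau f-W_\infty).
\end{align*}
At $\fl$ we compare $\Hom(M_\fl^+,N_\fl^-)$ with $\Hom(f^{-1}N_\fl^-,\fw_\fl^{-1}fM_\fl^+)$. The index is
\[
\rho\,[N_\fl^-:\fw_\fl^{-1}fM_\fl^+]+\rho\,[f^{-1}N_\fl^-:M_\fl^+]=\rho\,\bigl(2[N_\fl^-:fM_\fl^+]-W_\fl\bigr).
\]
By Lemma~\ref{lemLattices}(2),
\[
\sum_\fl[N_\fl^-:fM_\fl^+]=\deg_\tau f-\Ht f-\alpha(\phi)-\beta(\psi).
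\]
Adding the local terms gives $2\chi(U^-(s))=\rho(2s-2c-W)$. Finally, $\chi(U(s))=\chi(U^-(s))+\iota$.
\end{proof}

\begin{prop}\label{propVanish}
If $s=s^\flat>W+c$, then $H^*\cap U(s)^\perp=0$.
\end{prop}

\begin{proof}
For any nonzero $w\in H^*$, Lemma~\ref{lemLattices}(2) gives
\begin{equation}\label{eqDegw}
\deg_\tau w=\Ht w+\sum_\fl[M_\fl^+:wN_\fl^-]-\alpha(\phi)-\beta(\psi).
\end{equation}
Suppose that $w$ lies in $U(s)^\perp\subseteq U^-(s)^\perp$. By Lemma~\ref{lemPerp} we have $[M_\fl^+:wN_\fl^-]\ge-W_\fl$, and so
\[
W_\infty-s\ \ge\ \deg_\tau w\ \ge\ -\eta-W_0-\sum_\fl W_\fl-\alpha(\phi)-\beta(\psi).
\]
This says that $s\le W+c$.
\end{proof}

\subsection{Optimality}
The last proof replaced $U(s)$ by the smaller space $U^-(s)$. We now show that this costs nothing in the threshold.

\begin{prop}\label{propSharp}
Suppose that, for every $\fl$, the lattice $M_\fl$ contains a basis of $M_\fl^+$ and the lattice $N_\fl^\vee$ contains a basis of $(N_\fl^\vee)^+$. Then there is a module $\phi'$ isogenous to $\phi$ such that $(\phi',\psi)$ has the same invariants $\alpha,\beta,\eta,\iota$ as $(\phi,\psi)$ and does not satisfy \eqref{eqStable} at $s=s_0-1$.
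\end{prop}

\begin{proof}
Fix $\fl$, and let $x_1,\dots,x_\rho\in M_\fl$ and $\la_1,\dots,\la_\rho\in N_\fl^\vee$ be such bases. Define
\[
w_\fl\colon V_\fl(\psi)\to V_\fl(\phi),\qquad y\mapsto\sum_i\la_i(y)x_i.
\]
By \eqref{eqVee}, $w_\fl$ is a $K_{(\fl)}$-linear isomorphism with $w_\fl N_\fl^-=\fw_\fl^{-1}M_\fl^+$. If $u\in U_\fl$, then $ux_i\in N_\fl$, so $\Tr(w_\fl u)=\sum_i\la_i(ux_i)$ is killed by $\Res_{(\fl)}$. Thus $w_\fl$ annihilates all of $U_\fl$.

The lattices $w_\fl^{-1}M_\fl\subset V_\fl(\psi)$ are $\pi$-stable, and equal $N_\fl$ for almost all $\fl$. The integer $\eta+W_0$ is divisible by $d$. So Lemma~\ref{lemLattices}(3) gives a quasi-isogeny $w\colon\psi\to\phi'$ with
\[
\Ht w=-\eta-W_0,\qquad ww_\fl^{-1}M_\fl=T_\fl(\phi')\quad\text{for all }\fl.
\]
Use the $K_{(\fl)}$-linear maps $ww_\fl^{-1}$ to identify the Tate modules of $\phi$ with those of $\phi'$. This shows that $\alpha$ and $\iota$ are unchanged, and under this identification $w$ acts at $\fl$ as $w_\fl$. Also $\Ht(w^{-1})\equiv\eta\pmod{d_K}$, so $\eta$ is unchanged.

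Now work with the pair $(\phi',\psi)$. Equation \eqref{eqDegw} gives $\deg_\tau w=W_\infty-(W+c)$. Hence $\deg_\tau(w^{-1})\equiv W+c\pmod{\delta_K}$, so that $(s_0-1)^\flat=W+c$. By the above and Lemma~\ref{lemPerp}, $w$ is a nonzero element of $H^*\cap U(W+c)^\perp$. The claim follows from \eqref{eqRR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The inequality is \eqref{eqRR}. If $s\ge s_0$, then $s^\flat>W+c$, and Proposition~\ref{propVanish} gives equality. If $q\ge m$, the hypothesis of Proposition~\ref{propSharp} holds by Lemma~\ref{lemBases}(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corSS}]
Over $\oF_\fp$ the supersingular modules of rank $r$ form one isogeny class, for which $K=F$ \cite[\S4]{Gekeler}. So $m=1$, $\rho=r$, $c=\iota=0$, and $W=r(2g-2)+(r-1)(d+\delta)$.
\end{proof}

\section{Uniform thresholds via the Frobenius order}\label{sUniform}

We now let $\phi$ and $\psi$ vary in an isogeny class. All their Tate modules are modules over $R=A[\pi]$, and this order controls how large $c$ can be.

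\subsection{The threshold of an isogeny class}
The ring $R\otimes_AA_\fl$ is a product of complete local rings. Let $R_{(\fl)}\subseteq B_{(\fl)}$ be the product of those factors in which $\pi$ is a unit. As $\fl$ varies, exactly one factor is left out, namely an order $R_\fP\subseteq B_\fP$ with residue field $\F_\fp$. Put
\[
\Delta=\sum_\fl[B_{(\fl)}:R_{(\fl)}]=\dim B[1/\pi]/R[1/\pi].
\]
Comparing the residue fields of $R_\fP$ and $B_\fP$, we get
\begin{equation}\label{eqDelta}
[B:R]=\Delta+[B_\fP:R_\fP]\ge\Delta+d_K-d.
\end{equation}
We also put $\ell_K=\kappa_K+d_K+\delta_K$. Since $W+\delta_K=\rho\ell_K-d_K$ and $\eta\le d_K-d$,
\begin{equation}\label{eqs0}
s_0\le\rho\ell_K+\alpha(\phi)+\beta(\psi)-d,
\end{equation}
with equality when $\eta=d_K-d$.

\begin{thm}\label{thmClass}
Put $s_\pi=\rho(\ell_K+2\Delta)-d$. Every pair in the isogeny class has $s_0\le s_\pi$, and so satisfies \eqref{eqStable} for all $s\ge s_\pi$. Some pair in the class does not satisfy \eqref{eqStable} at $s=s_\pi-1$.
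\end{thm}

\begin{proof}
By Lemma~\ref{lemBases}(2), $\alpha(\phi)$ and $\beta(\psi)$ are at most $\rho\Delta$. So $s_0\le s_\pi$ by \eqref{eqs0}.

We have $R_{(\fl)}=B_{(\fl)}$ for almost all $\fl$. By Lemma~\ref{lemLattices}(3) we can therefore choose $\phi,\psi$ in the class so that $M_\fl$ and $N_\fl^\vee$ are free over $R_{(\fl)}$ for all $\fl$, and so that $\eta=d_K-d$. Then $\alpha(\phi)=\beta(\psi)=\rho\Delta$, and $s_0=s_\pi$. An $R_{(\fl)}$-basis of a lattice $X$ is a $B_{(\fl)}$-basis of $X^+$, so Proposition~\ref{propSharp} applies.
\end{proof}

\subsection{Numerical bounds}
The following form of Castelnuovo's inequality does not require $K/F$ to be separable.

\begin{lem}\label{lemGenus}
Let $k=\F_{q^n}$ and $\nu=n/\rho$. Then
\[
\kappa_K+\delta_K+2[B:R]\le m(2g-2+\delta)+(m-1)\nu.
\]
Equality holds if $|\sum_{i<m}a_i\pi^i|=\max_i|a_i\pi^i|$ for all $a_0,\dots,a_{m-1}\in A$.
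\end{lem}

\begin{proof}
Put $\deg_Kx=-\delta_K\ord_{\infty_K}x$, so that $\deg_Ka=m\deg a$ for $a\in A$, and $\deg_K\pi=\nu$. For real $y$,
\[
\{x\in R:\deg_Kx\le y\}\ \supseteq\ \bigoplus_{i=0}^{m-1}\{a\in A:m\deg a+i\nu\le y\}\,\pi^i,
\]
with equality under the last hypothesis of the lemma. For large $y$, the Riemann--Roch theorems for $K$ and $F$ turn this inclusion into
\[
\delta_K\Bigl\lfloor\frac y{\delta_K}\Bigr\rfloor-\frac{\kappa_K}2-[B:R]\ \ge\ \sum_{i=0}^{m-1}\Bigl(\delta\Bigl\lfloor\frac{y-i\nu}{m\delta}\Bigr\rfloor+1-g\Bigr).
\]
After subtracting $y$, both sides are periodic in $y$. Averaging over a common period gives
\[
-\frac{\delta_K}2-\frac{\kappa_K}2-[B:R]\ \ge\ -\frac{(m-1)\nu}2-\frac{m\delta}2+m(1-g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(1) The divisibility was noted after Lemma~\ref{lemVal}. By \eqref{eqDelta} and Lemma~\ref{lemGenus},
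\begin{equation}\label{eqspi}
\begin{aligned}
s_\pi&\le\rho\bigl(\kappa_K+\delta_K+2[B:R]\bigr)+\rho(2d-d_K)-d\\
&\le r(2g-2+\delta)+(m-1)n+(\rho-1)d.
\end{aligned}
\end{equation}
Now apply Theorem~\ref{thmClass}.

(2) We may assume that $k$ is a finite field containing $\F_{q^n}$ and $\F_{q^{n'}}$. It suffices to show that
\begin{equation}\label{eqOneSide}
\rho\ell_K+2\max(\alpha(\phi),\beta(\phi))-d\le r(2g-2+\delta)+(r-1)n.
\end{equation}
Indeed, the same bound then holds for $\psi$ and $n'$, and we can insert the average of the two into \eqref{eqs0}.

Let $\pi_0=\tau^n\in\End_k(\phi)$, and let $p^j$ be the largest power of $p$ dividing $[k:\F_{q^n}]$. The field $K_1=F(\pi_0^{p^j})$ is obtained from $K$ by adjoining a root of $\pi$ of order prime to $p$, so $K_1/K$ is separable. The extension $F(\pi_0)/K_1$ is purely inseparable, of degree $p^e$ with $e\le j$. Hence $K_1=F(\pi_1)$, where $\pi_1=\pi_0^{p^e}$ is the Frobenius of $\F_{q^{np^e}}$. We use the subscript $1$ for the invariants of $\phi$ over this field. Since $m_1p^e=[F(\pi_0):F]\le r$, we have $p^e\le\rho_1$.

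By Theorem~\ref{thmDrinfeld}, $\pi_1$ has one zero and one pole in $K_1$. So each of $\fP$ and $\infty_K$ has only one place of $K_1$ above it. The different exponent at such a place is at least the ramification index minus one. The Riemann--Hurwitz formula therefore gives $\ell_{K_1}\ge[K_1:K]\,\ell_K$, that is,
\[
\rho\ell_K\le\rho_1\ell_{K_1}.
\]
Next, $B\subseteq B_1$ implies $\alpha(\phi)\le\alpha_1(\phi)$ and $\beta(\phi)\le\beta_1(\phi)$, and these are at most $\rho_1\Delta_1$ by Lemma~\ref{lemBases}(2). So the left side of \eqref{eqOneSide} is at most $s_{\pi_1}$. We conclude by applying \eqref{eqspi} to $\pi_1$, since
\[
(m_1-1)np^e+(\rho_1-1)d\le(m_1-1)\rho_1n+(\rho_1-1)n=(r-1)n.\qedhere
\]
\end{proof}

\subsection{Successive minima}\label{ssSMB}
Let $A=\F_q[T]$. The function $q^{\deg_\tau(u)/r}$ is a norm on $\La\otimes_AF_\infty=H_{\infty_K}$, and $\La$ is discrete of rank $m\rho^2=r\rho$. By \cite[Lem.~4.2]{Taguchi}, $\La$ has a \emph{successive-minima basis}, that is, an $A$-basis $u_1,\dots,u_{r\rho}$ with degrees $e_1\le\dots\le e_{r\rho}=e_{\max}$ such that
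\[
\deg_\tau\sum_ja_ju_j=\max_j\,(r\deg a_j+e_j)\qquad\text{for all }a_j\in A.
\]
As in \cite[Thm.~3.6]{MP}, counting the possible $a_j$ gives
\begin{equation}\label{eqSMB}
\dim\cM_s(\phi,\psi)=\sum_j\Bigl(\Bigl\lfloor\frac{s-e_j}r\Bigr\rfloor+1\Bigr)_+ .
\end{equation}

\begin{lem}\label{lemEmax}
Formula \eqref{eqStable} holds at $s$ if and only if $s\ge e_{\max}-r$.
\end{lem}

\begin{proof}
The functions $P(s)$ and $\sum_j(\lfloor(s-e_j)/r\rfloor+1)$ agree for large $s$. Since $\delta_K\mid r$, both increase by $r\rho$ when $s$ increases by $r$. So they agree for all $s$. By \eqref{eqSMB}, formula \eqref{eqStable} holds exactly when no term of this sum is negative.
\end{proof}

Thus $e_{\max}\le s_0+r$. Here $r(2g-2+\delta)=-r$, so the two bounds in Corollary~\ref{corBasis} follow from Theorem~\ref{thmB}. Moreover, by Theorem~\ref{thmClass}, the largest value of $e_{\max}$ on an isogeny class is exactly $s_\pi+r$. We use this in Proposition~\ref{propExtremal} to show that the bounds are attained.

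\section{Supersingular case: the pre-stable range}\label{sPrestable}

In this section we prove Theorem~\ref{thmC}. We take $A=\F_q[T]$ and $k=\oF_\fp$, and all modules are supersingular of rank $r\ge2$. We identify $\fp$ with its monic generator and put $\sigma=(r-1)(d-1)$, so that
\[
P(s)=r(s+1-\sigma/2),\qquad P(\sigma-2-s)=-P(s).
\]
There are finitely many isomorphism classes \cite[\S4]{Gekeler}, and $T_\fp(\phi)=0$. Every lattice in $V_\fl(\phi)$ is stable under the Frobenius of some finite field of definition, so Lemma~\ref{lemLattices}(3) now applies to arbitrary lattices.

\subsection{A typical pair}
Let $\psi^{(d)}=\tau^d\psi\tau^{-d}$ be the Frobenius twist of $\psi$. Formula \eqref{eqRR} takes the following form.

\begin{lem}\label{lemTwist}
For all $s$,
\[
\dim\cM_s(\phi,\psi)=P(s)+\dim\cM_{\sigma-2-s}(\psi^{(d)},\phi).
\]
\end{lem}

\begin{proof}
Take $\omega=dT/\fp$. Then $W_0=-d$, $W_\infty=r(d-1)-1$, and all $\fw_\fl$ are trivial. Also $U(s)=U^-(s)$. By Lemmas~\ref{lemPerp} and \ref{lemLattices}(1), $H^*\cap U(s)^\perp$ consists of the morphisms $\psi\to\phi$ of height at least $d$ and degree at most $r(d-1)-1-s$. These are the products $w\tau^d$ with $w\in\cM_{\sigma-2-s}(\psi^{(d)},\phi)$.
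\end{proof}

Fix $\phi$, and let $\mathbb E$ denote the mean over $\psi$ for the distribution in Theorem~\ref{thmC}(1).

\begin{lem}\label{lemMean}
For all $s$,
\[
\mathbb E\bigl(\#\cM_s(\phi,\psi)-1\bigr)=\mathbb E\bigl(\#\cM_s(\psi,\phi)-1\bigr)<q^{P(s)}.
\]
\end{lem}

\begin{proof}
The group $\Aut(\psi)$ acts freely on the isogenies $\phi\to\psi$. Hence
\[
Z_s=\sum_\psi\frac{\#\cM_s(\phi,\psi)-1}{\#\Aut(\psi)}
\]
is the number of isomorphism classes of pairs $(\psi,u)$, where $u\colon\phi\to\psi$ is an isogeny of degree at most $s$. By Lemma~\ref{lemLattices}, such a pair is given by a height in $d\Z_{\ge0}$ and a family of lattices containing the $T_\fl(\phi)$, $\fl\ne\fp$. Isogenies into $\phi$ are given in the same way by sublattices, and there are as many sublattices as overlattices of each index. This proves the equality.

By Hermite normal form, the sum of $x^{[A_\fl^r:X]}$ over the sublattices $X\subseteq A_\fl^r$ is $\prod_{i=0}^{r-1}(1-(q^ix)^{\deg\fl})^{-1}$. So the generating function of the pairs $(\psi,u)$ by degree is
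\[
\frac1{1-x^d}\prod_{i=0}^{r-1}\frac{1-(q^ix)^d}{1-q^{i+1}x}=\frac{G(x)}{1-q^rx},\qquad G(x)=\prod_{i=1}^{r-1}\frac{1-(q^ix)^d}{1-q^ix}.
\]
Here $G(x)=\sum_jG_jx^j$ is a polynomial with non-negative coefficients. Therefore
\[
Z_s=\sum_{j\le s}G_j\,\frac{q^{r(s-j+1)}-1}{q^r-1}\ <\ \frac{G(q^{-r})}{q^r-1}\,q^{r(s+1)}=Cq^{P(s)},
\]
where $C$ is independent of $s$, and $Z_sq^{-P(s)}\to C$ as $s\to\infty$. On the other hand, \eqref{eqStable} shows that this limit is $\sum_\psi1/\#\Aut(\psi)$. So the mean is $Z_s/C<q^{P(s)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}\textup{(1)}]
If $P(s)\le0$, the event in question is $\cM_s(\phi,\psi)\ne0$. If $P(s)\ge0$, it is $\cM_{\sigma-2-s}(\psi^{(d)},\phi)\ne0$, by Lemma~\ref{lemTwist}. The twist $\psi\mapsto\psi^{(d)}$ preserves the distribution, and a nonzero space has at least $q-1$ nonzero elements. In both cases Lemma~\ref{lemMean} gives the stated bound.

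The first event increases with $s$ and the second decreases. So $\dim\cM_s=P(s)_+$ holds for all $s$ once it holds for the $s$ that minimize $|P(s)|$. If $\sigma$ is even there is one such $s$, and $P(s)=0$. If $\sigma$ is odd there are two, with $|P(s)|=r/2$, and $2q^{-r/2}\le1$. Either way, the probability of a failure is less than $1/(q-1)$.
\end{proof}

\subsection{Majorization of the successive minima}
We start from the trivial fact that a nonzero morphism $u$ has $\Ht u\le\deg_\tau u$. When $p\nmid r$, this inequality persists after adjoining $p$-power roots of $T$, and in the limit it yields the following. Put $b_j=d\lfloor(j-1)/r\rfloor$ for $1\le j\le r^2$.

\begin{prop}\label{propConvex}
If $p\nmid r$, then $\sum_j(y-e_j)_+\le\sum_j(y-b_j)_+$ for all real $y$.
\end{prop}

\begin{proof}
Fix an isogeny $f\colon\phi\to\psi$. Let $\fn\in A$ be the monic polynomial with $d\ord_\fp\fn=\Ht f$ and $\deg\fl\cdot\ord_\fl\fn=[N_\fl:fM_\fl]$ for $\fl\ne\fp$. Then
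\[
\fN(u)=\fn\cdot\Nr(f^{-1}u)
\]
is a homogeneous polynomial function of degree $r$ on the $F$-space $H$. By Lemmas~\ref{lemVal} and \ref{lemLattices}(2), $\deg_\tau u=\deg\fN(u)$ and $\Ht u=d\ord_\fp\fN(u)$. For $\fl\ne\fp$, the polynomial $\fN$ is a unit of $A_\fl$ times the determinant, computed in bases of $M_\fl$ and $N_\fl$.

Let $E$ be a power of $q$, and put $A'=\F_q[S]$ and $F'=\F_q(S)$, where $S^E=T$. Then $\fp=(\fp')^E$, where $\fp'=\fp(S)$ is a prime of degree $d$, and $\infty$ is totally ramified as well. The invariants of $D\otimes_FF'$ at these two places are $\pm E/r$. They have order $r$ because $p\nmid r$. So $D\otimes_FF'$ is a division algebra, and so are its completions at both places. It follows that
\[
\deg_\tau u=\frac1E\deg_S\fN(u),\qquad\Ht u=\frac dE\ord_{\fp'}\fN(u)
\]
extend the degree and the height to $H\otimes_FF'$ and to its respective completions, and that the extensions satisfy the ultrametric inequality.

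The lattice $U_0=\{u\in H\otimes_FF_\fp:\Ht u\ge0\}$ contains $\La$. The height filters $U_0/\fp U_0$ with $r$ graded pieces, of heights $0,d,\dots,(r-1)d$, each of dimension $r$ over $\F_\fp$. Hence $U_0$ has an $A_\fp$-basis $w_1,\dots,w_{r^2}$ with $\Ht w_j=b_j$.

Let $0\ne u\in\La\otimes_AA'$. Then $\fN(u)\ne0$, since $D\otimes_FF'$ is a division algebra. It is integral at $\fp'$ because $\Ht u\ge0$, and at the other primes because it is a determinant up to a unit. So $\fN(u)$ is a nonzero polynomial in $S$, and therefore
\begin{equation}\label{eqHtDeg}
\Ht u\le\deg_\tau u.
\end{equation}

Let $u_j$ be a successive-minima basis of $\La$, and let $t_j$ be the least non-negative integer with $rdt_j/E+b_j>y$. Inside $U_0\otimes_{A_\fp}A'_{\fp'}$ consider the subspaces
\begin{gather*}
X=\Bigl\{\sum_ja_ju_j:a_j\in A',\ \frac rE\deg_Sa_j+e_j\le y\Bigr\},\\
Y=\bigoplus_j(\fp')^{t_j}A'_{\fp'}w_j .
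\end{gather*}
The elements of $X$ have degree at most $y$, and those of $Y$ have height greater than $y$. By \eqref{eqHtDeg}, $X\cap Y=0$. The codimension of $Y$ is $d\sum_jt_j$, so
\[
\frac Er\sum_j(y-e_j)_+\le\dim X\le d\sum_jt_j\le\frac Er\sum_j(y-b_j)_++dr^2 .
\]
Divide by $E/r$ and let $E\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}\textup{(2)}]
Proposition~\ref{propConvex} with $y=b_J$ gives
\[
\sum_{j\le J}(b_J-e_j)\le\sum_j(b_J-e_j)_+\le\sum_{j\le J}(b_J-b_j),
\]
which is \eqref{eqMaj}.

The lower bound in \eqref{eqUpper} is part of Theorem~\ref{thmA}. For the upper bound, let $J$ be the number of $j$ with $e_j\le s$, and let $\epsilon_j\in\{0,\dots,r-1\}$ be the residue of $s-e_j$ modulo $r$. Each class modulo $r$ contains exactly $r$ of the $e_j$ \cite[Prop.~3.3]{MP}. Hence $\sum_{j\le J}\epsilon_j\ge\sum_{j\le J}\lfloor(j-1)/r\rfloor$. By \eqref{eqSMB} and \eqref{eqMaj},
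\begin{align*}
\dim\cM_s&=\frac1r\sum_{j\le J}(s+r-e_j-\epsilon_j)\\
&\le\frac1r\sum_{j\le J}\Bigl(s+r-(d+1)\Bigl\lfloor\frac{j-1}r\Bigr\rfloor\Bigr)
\le\sum_{i=0}^{r-1}\bigl(s+r-i(d+1)\bigr)_+.\qedhere
\end{align*}
\end{proof}

\begin{rem}
If $p\mid r$ and $E>1$, then $D\otimes_FF'$ has zero divisors, and the proof of \eqref{eqHtDeg} breaks down. Corollary~\ref{corSS} and Lemma~\ref{lemEmax} still give \eqref{eqMaj} for $J=r^2-1$. For $r=2$ this is the only case that needs proof, so Theorem~\ref{thmC}(2) holds in rank $2$ for every $q$.
\end{rem}

\section{Examples}\label{sExamples}

\subsection{Extremal isogeny classes}
The next proposition completes the proof of Corollary~\ref{corBasis}. It also shows that, for $A=\F_q[T]$, the thresholds in Theorem~\ref{thmB}(1), and in (2) with $n=n'$, cannot be lowered.

\begin{prop}\label{propExtremal}
Let $A=\F_q[T]$, $r=m\rho$, and $\rho d\mid n$. There are isogenous modules $\phi,\psi$ of rank $r$ over $\F_{q^n}$ with $[K:F]=m$ and
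\[
e_{\max}=(m-1)n+(\rho-1)d.
\]
If $\rho=1$, they can be chosen so that all morphisms $\phi\to\psi$ over $\oF_\fp$ are defined over $\F_{q^n}$.
\end{prop}

\begin{proof}
Put $\nu=n/\rho$. By Section~\ref{ssSSMBref}\label{ssSSMBref}\!\!\ignorespaces\ and Theorem~\ref{thmDrinfeld}(3), together with Lemma~\ref{lemEmax} and Theorem~\ref{thmClass}, it suffices to find a Frobenius element $\pi$ of degree $m$ for which \eqref{eqspi} is an equality. This happens if $R_\fP=B_\fP=A_\fp$ and equality holds in Lemma~\ref{lemGenus}. For $m=1$, take $\pi=\fp^{\nu/d}$.

Let $m\ge2$ and $\mu=\gcd(m,\nu)$. Choose an irreducible polynomial $Q_0(z)=z^\mu+\xi_1z^{\mu-1}+\dots+\xi_\mu$ over $\F_q$ with $\xi_\mu\ne0$. Let $\pi$ be a root of
\[
Q(x)=x^m+\sum_{i=1}^{\mu-1}\xi_iT^{i\nu/\mu}x^{m-im/\mu}+\varepsilon x+\xi_\mu\fp^{\nu/d},
\]
where $\varepsilon\in\{0,1\}$ is chosen so that the coefficient of $x$ is prime to $\fp$.

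The Newton polygon of $Q$ at $\infty$ is a single segment, so $|\pi|=q^{\nu/m}=q^{n/r}$. The element $z=\pi^{m/\mu}/T^{\nu/\mu}$ is a unit whose residue is a root of $Q_0$. Hence $F_\infty(\pi)/F_\infty$ has ramification index $m/\mu$ and residue degree $\mu$, and $Q$ is irreducible over $F_\infty$. Up to factors in $F$, the powers $1,\pi,\dots,\pi^{m-1}$ are the elements $\pi^iz^j$ with $0\le i<m/\mu$ and $0\le j<\mu$. The $|\pi^i|$ are distinct modulo $q^\Z$, and the residues of the $z^j$ are linearly independent. So the equality criterion of Lemma~\ref{lemGenus} is met.

Every zero of $\pi$ lies over $\fp$, because $Q(0)=\xi_\mu\fp^{\nu/d}$. Since $0$ is a simple root of $Q$ modulo $\fp$, Hensel's lemma shows that there is exactly one zero $\fP$, and that $R_\fP=B_\fP=A_\fp$. This proves the first claim.

For $j\ge1$, the place $\fP$ is the only place of $K$ over the zero of $\pi^j$ in $F(\pi^j)$, and $K_\fP=F_\fp$. Hence $F(\pi^j)=K$. By Theorem~\ref{thmDrinfeld}, $D$ does not grow when the base field is extended, and so neither does $\La$.
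\end{proof}

\subsection{Three special cases}

\begin{example}
Let $A$ be arbitrary, and let $\phi,\psi$ be ordinary of rank $2$. Then $m=2$, $\rho=1$, and $\fp$ splits in $K$, so $\eta=0$. Write the endomorphism rings as $A+\ff_\phi B$ and $A+\ff_\psi B$. The ideals $\ff_\phi,\ff_\psi$ are prime to $\fp$ by Lemma~\ref{lemLattices}(1). A lattice in a quadratic $F_\fl$-algebra is free over its ring of multipliers. This gives $\alpha(\phi)=\deg\ff_\phi$, $\beta(\psi)=\deg\ff_\psi$, and $\iota=\deg\gcd(\ff_\phi,\ff_\psi)$. Theorem~\ref{thmA} becomes
\[
\dim\cM_s(\phi,\psi)=s^\flat-\frac{\kappa_K}2-\deg\lcm(\ff_\phi,\ff_\psi)
\]
for $s\ge\kappa_K+\delta_K+\deg(\ff_\phi\ff_\psi)$. Since $q\ge2=m$, this threshold is optimal for every pair of conductors that occurs.
\end{example}

\begin{example}\label{exTau}
Let $A=\F_q[T]$, $\gcd(r,d)=1$, and $\phi_T=\gamma(T)+\tau^r$ over $\oF_\fp$. By \cite[Prop.~6.5]{MP}, the successive minima of $\End(\phi)$ are $0,d,\dots,(r-1)d$, each repeated $r$ times. So \eqref{eqMaj} is an equality for every $J$. By \eqref{eqSMB}, the upper bound in \eqref{eqUpper} is attained when $r$ divides both $s$ and $d+1$.

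The inequalities \eqref{eqMaj} do not follow from the constraints of \cite{MP}, even together with the conjecture. For $r=3$ and $d=5$, the sequence
\[
(0,1,1,2,7,8,8,9,9)
\]
has sum $r^2(r-1)d/2=45$, meets each class modulo $3$ three times, has one zero term, and has largest term at most $(r-1)d=10$. It violates \eqref{eqMaj} for $J=4$, so it does not occur when $p\ne3$.
\end{example}

\begin{example}
The assumption that $k$ is algebraic over $\F_\fp$ is needed. Let $A=\F_q[T]$ and $r\ge2$, and let $\phi$ be a module with $\End(\phi)=A$ over some algebraically closed field. Let $u\colon\phi\to\psi$ be a separable isogeny with kernel isomorphic to $A/\fl$. Then $\Hom(\phi,\psi)=Au$, so $e_{\max}=\deg\fl$ is unbounded as $\fl$ varies, although all the invariants of Definition~\ref{defInv} are trivial.
\end{example}

\end{document}
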